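\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Universality of Einstein-Weyl structures on Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\OO}{\mathscr O}
\newcommand{\GG}{\mathscr G}
\newcommand{\MM}{\mathscr M}
\newcommand{\g}{\mathfrak g}
\newcommand{\ol}{\overline}
\newcommand{\proofend}{\hfill$\square$\vspace{2mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Honda and Nakata proved that a 3-dimensional Severi variety of nodal rational curves on a projective surface is an Einstein-Weyl manifold. In this paper we show that their construction is universal. Every finite jet of a 3-dimensional Einstein-Weyl structure occurs on such a Severi variety, and every Einstein-Weyl structure is locally a uniform limit of the structures of such varieties. We also show that the number of nodes needed to realize all $k$-jets has order exactly $k^3$. Both approximation theorems hold for real-analytic structures of definite or Lorentzian signature as well.
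\end{abstract}

\maketitle

\section{Introduction}

By a theorem of N.\,J.\,Hitchin \cite{Hi82}, a germ of a complex Einstein-Weyl 3-fold is equivalent to a germ of a complex surface along a non-singular rational curve of self-intersection two. These germs have infinite-dimensional moduli, but those lying in a projective surface give only spaces of constant curvature. N.\,Honda and F.\,Nakata \cite{HN} found a much larger algebraic supply. They proved that a Severi variety of nodal rational curves on a non-singular projective surface carries an Einstein-Weyl structure whenever its dimension is three. The curves then have $m-1$ nodes and self-intersection $2m$ for some integer $m$, called the {\em index}.

Later work has dealt with particular families. Honda \cite{Ho22} classified the surfaces of index two, Hitchin \cite{Hi24} obtained examples from ALE gravitational instantons, and Honda \cite{Ho26} studied degenerations of those of type $A_{\rm odd}$. Related examples, defined by incidence and tangency conditions, appear in Dunajski, Gindikin and Mason \cite{DGM}, where they are regarded as special solutions of soliton type. Indeed not every germ is algebraic: Falla Luza and Loray \cite{FL2} constructed neighborhoods of rational curves with no non-constant meromorphic function. To our knowledge, it has remained open how much of Einstein-Weyl geometry is reached when the index is allowed to grow.

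In this paper we show that all of it is reached, so that the theorem of Honda and Nakata becomes an equivalence. {\em A holomorphic Weyl structure on a 3-fold is Einstein-Weyl if and only if each of its finite jets occurs on a Severi variety of nodal rational curves, and also if and only if it is locally a uniform limit of the structures of such varieties} (Corollary \ref{cor:main}). We also find how fast the index has to grow. {\em If $\mu(k)$ is the least integer such that every Einstein-Weyl $k$-jet occurs with index at most $\mu(k)$, then}
$$
\tfrac14k^3-O(k^2)\le\mu(k)\le 8(k+2)^3 .
$$
Thus the exponent is sharp. We do not determine the leading constant.

In Section 2 we recall the results of Hitchin and of Honda and Nakata, and translate jets of Einstein-Weyl structures into finite order neighborhoods of a rational curve. These are described by a normal form of the kind used in \cite{M,HK,FL1}.

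In Section 3 we realize any given jet by explicit nodal curves through distinct points of $\PP^1\times\PP^1$ (Theorem \ref{thm:jet}). The curves have the form $z\mapsto(z\tau(z),z^a)$, and the neighborhood is adjusted one order at a time through the Taylor coefficients of $\tau$ at $0$ and $\infty$.

In Section 4 we prove the lower bound for $\mu(k)$, which applies to all projective surfaces (Theorem \ref{thm:index}). Besides a count of parameters, it uses the fact that a general neighborhood has no map of small degree to $\PP^1$. In Section 5 we prove uniform approximation on a fixed neighborhood (Theorem \ref{thm:approx}). For this we adapt the method of Anders\'en-Lempert \cite{AL} and Forstneri\v c-Rosay \cite{FR} to birational maps. In Section 6 we treat real structures (Theorem \ref{thm:real}).

\vspace{1mm}
\noindent{\bf Notations and Conventions.}
Weyl structures are torsion-free, and are holomorphic except in Section 6. Two pointed Weyl manifolds have {\em the same $k$-jet} if, in suitable local coordinates and for suitable representative metrics, their metric coefficients and Christoffel symbols have the same Taylor polynomials of degree $k$. Convergence of Weyl structures means convergence of these functions. We write $X$ for the total space of $\OO(2)\to\PP^1$, with coordinates $(z,w)$ and $(z_1,w_1)=(1/z,-w/z^2)$, and identify $\PP^1$ with its zero section. If a curve in a surface $U$ has ideal sheaf $\mathscr I$, then $U_j$ is the subspace defined by $\mathscr I^{j+1}$.

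\section{The Hitchin correspondence and finite order neighborhoods}

\subsection{Hitchin correspondence}
A Weyl structure on a 3-fold $M$ is a conformal class $[g]$ together with a connection $\nabla$ preserving it. It is Einstein-Weyl if the symmetrized Ricci tensor of $\nabla$ is proportional to $g$. The tangent planes on which $g$ degenerates are called null. They form a conic bundle $Q(M)\to M$, and their horizontal lifts form a plane distribution $\mathscr D$ on $Q(M)$. A {\em minitwistor line} in a complex surface is a non-singular rational curve with normal bundle $N\simeq\OO(2)$.

\begin{prop}[\cite{Hi82}]\label{prop:H}
(i) The minitwistor lines in a surface $U$ form a 3-fold $M$ with $T_CM=H^0(C,N)$. It has a unique Einstein-Weyl structure for which the surfaces $\{C\mid p\in C\}$, $p\in U$, are null and totally geodesic. (ii) Every Einstein-Weyl germ arises in this way from a unique germ $(U,C)$, namely the leaf space of $\mathscr D$ along a fiber of $Q(M)$.
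\end{prop}

A {\em framing} of $(U,C)$ is an identification of $N\to C$ with $X\to\PP^1$. Given a framing, choose coordinates on $M$ at $C$ with values in a ball $B\subset H^0(\OO(2))$, inducing the natural identification of $T_CM$. Parametrize the lines by a map $F:B\times\PP^1\to U$ with $F(0,z)=z$. For each of the sections $q=1,z,z^2$ of $\OO(2)$, the map
\begin{equation}\label{charts}
\chi_q(z,w)=F\Big(\frac{w}{q(z)}\,q,\ z\Big)
\end{equation}
identifies a neighborhood of $\{q\ne0\}\subset\PP^1$ in $X$ with one in $U$, and it induces the framing.

The Einstein-Weyl structure can be read off in any chart. Write the lines near $C$ as graphs $w=G(x,z)$, with $z$ in a disc, and let $d$ be the differential in $x$. For each $z$ we have
\begin{equation}\label{recover}
g^{-1}(dG,dG)=0,\qquad (\nabla dG)|_{\ker dG}=0 .
\end{equation}
The first equation, at five values of $z$, determines $[g]$. Two Weyl connections for $[g]$ differ by a 1-form $\omega$, and this changes the left side of the second equation by a non-zero multiple of $g^{-1}(\omega,dG)\,g|_{\ker dG}$. So the second equation, at three values of $z$, determines $\nabla$. Hence a representative $g$ and the connection $\nabla$ are holomorphic functions of the $x$-derivatives of $G$ of order at most two.

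\begin{lemma}\label{lem:jets}
Let $(M,x)$ and $(M',x')$ correspond to $(U,C)$ and $(U',C')$.
(i) If $U_{k+2}\simeq U'_{k+2}$, then $(M,x)$ and $(M',x')$ have the same $k$-jet.
(ii) If they have the same $k$-jet and $U$ is framed, then $U'$ has a framing for which the transition maps of suitable charts \eqref{charts} on $U$ and $U'$ agree modulo $w^{k+1}$.
\end{lemma}

\noindent Proof.
(i) The family of lines over the $(k+2)$-th infinitesimal neighborhood of $x$ lies in $U_{k+2}$. The given isomorphism turns it into a deformation of $C'$ with bijective Kodaira-Spencer map. By the universal property of $M'$, this is induced by an isomorphism of the $(k+2)$-th neighborhoods of $x$ and $x'$. So in suitable coordinates $G$ and $G'$ agree to order $k+2$ in $x$, and \eqref{recover} gives the claim.

(ii) Trivialize $Q(M)$ and $Q(M')$ by orthonormal frames which agree to order $k$. Then the two distributions agree to order $k-1$ along the central fiber. The transition map between $\chi_q$ and $\chi_{q'}$ is the holonomy of $\mathscr D$ between the transversals $\C q\times\PP^1$ and $\C q'\times\PP^1$. It is computed along paths of length $O(w)$ on which $x=O(w)$. So an error $O(x^k)$ in $\mathscr D$ causes an error $O(w^{k+1})$.
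\proofend

\subsection{Severi varieties}
Let $f:\PP^1\to S$ be an immersion into a non-singular projective surface. It is birational onto its image, since $\PP^1$ has no non-trivial unramified quotient. There is a unique germ of a surface $U_f\supset\PP^1$ with a local biholomorphism $U_f\to S$ extending $f$. The curve $\PP^1$ is a minitwistor line in $U_f$ exactly when $\deg f^*K_S=-4$.

\begin{prop}[{\cite[Proposition 2.6, Theorem 2.10]{HN}}]\label{prop:HN}
Let $C\subset S$ be a rational curve whose singularities are $m-1$ nodes, with $C^2=2m$. Then $S$ is rational, and the curves of this kind in $|C|$ form a 3-dimensional Einstein-Weyl manifold. Its germ at $C$ corresponds to $U_f$, where $f$ is the normalization of $C$.
\end{prop}

From now on, a {\em Severi variety of index $m$} means one of these manifolds. The following criterion will be used in Section 5.

\begin{prop}\label{prop:criterion}
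Let $U$ be a connected surface and $B$ a connected open subset of its space of minitwistor lines. Suppose that there are finitely many meromorphic functions on $U$ such that, at each point of $U$, two of them are local coordinates. Then a dense open subset of $B$ is locally isomorphic, as a Weyl manifold, to a Severi variety.
\end{prop}

\noindent Proof.
By Andreotti's theorem \cite{A}, any three meromorphic functions near a curve of positive self-intersection are algebraically dependent. So the given functions map $U$ into an irreducible surface in a product of projective lines. Let $S$ be the minimal resolution of its normalization. The meromorphic map $U\dashrightarrow S$ is holomorphic outside a discrete set. There it is a local biholomorphism, because its composition with one of the projections to $\PP^1\times\PP^1$ is.

Remove from $B$ the nowhere dense analytic set of lines meeting this discrete set. Each remaining line gives an immersion $f_x:\PP^1\to S$, and $U_{f_x}$ is the germ of $U$ along the line.

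The points $x$ where the image of $f_x$ is not nodal form an analytic set. Suppose that it has interior. Then on some open set we have $f_x(z_i(x))=p(x)$ for distinct, holomorphically varying points $z_i(x)$, which are either three in number or are two points with tangent branches. Differentiating in $x$, we see that the values at the $z_i$ of any section of $N$ are the images of a single vector in $T_pS$. In the first case the values at three points are subject to a linear relation. In the second case a section vanishing at one of the points vanishes at the other. Both are impossible for $\OO(2)$. So we may remove this set too, and apply Proposition \ref{prop:HN}.
\proofend

\subsection{The moduli of finite order neighborhoods}
A vector field
$$\alpha(z)w^l\partial_z+\beta(z)w^{l+1}\partial_w$$
on $X$ is said to have {\em weight $l$}. Let $\g_l$ be the sheaf on $\PP^1$ of such fields. For $l\ge1$, let $\GG_l$ be the sheaf of germs of biholomorphisms of $X$ along $\PP^1$ of the form
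$$(z,w)\longmapsto\big(z+O(w^l),\ w+O(w^{l+1})\big).$$
Weights add under brackets, and $\GG_l/\GG_{l+1}=\g_l$ is central in $\GG_1/\GG_{l+1}$. Put
$$\MM_k=H^1(\PP^1,\GG_1/\GG_{k+1}).$$
The transition maps of a framed germ $U$ define a class $c_k(U)\in\MM_k$, and every class arises in this way. The class $c_k(U)$ determines $U_k$. The transition maps modulo $w^{k+1}$ determine $c_{k-1}(U)$.

\begin{lemma}\label{lem:moduli}
(i) For $l\ge1$ we have $H^0(\g_l)=0$ and $\dim H^1(\g_l)=4l-4$. The space $H^1(\g_l)$ is spanned by the classes of the cocycles
$$z^{1-r}w^l\partial_z,\qquad z^{-r}w^{l+1}\partial_w\qquad(1\le r\le 2l-1)$$
on $\C^*$.
(ii) $H^1(\g_l)$ acts simply transitively on each fiber of $\MM_l\to\MM_{l-1}$.
(iii) There is a bijection $\MM_k\simeq\C^{2k(k-1)}$ for which $c_k$ is holomorphic in holomorphic families. If $c_k(U)=c_k(U')$, the isomorphism between $U$ and $U'$ modulo $\GG_{k+1}$ is unique, and depends holomorphically on parameters.
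\end{lemma}

\noindent Proof.
In the coordinates at infinity, $\partial_z=-z^{-2}\partial_{z_1}-2z^{-1}w_1\partial_{w_1}$ and $w\partial_w=w_1\partial_{w_1}$. So a field of weight $l$ is regular at infinity exactly when $\beta$ and $z\beta-2\alpha$ are $O(z^{1-2l})$. These two functions give an isomorphism $\g_l\simeq\OO(1-2l)^{\oplus2}$, and (i) follows.

Cover $\PP^1$ by two discs $D_0,D_\infty$ meeting in an annulus $A$ centered at $0$. Laurent expansion gives a topological direct sum
$$\Gamma(A,\g_l)=\Gamma(D_\infty,\g_l)\oplus E_l\oplus\Gamma(D_0,\g_l),\qquad E_l\simeq H^1(\g_l).$$
We use this and the centrality of $\g_l$ for $l=1,\dots,k$ in turn. It follows that each section of $\GG_1/\GG_{k+1}$ over $A$ factors uniquely as $\psi_\infty\exp(\xi)\psi_0$, where $\psi_0,\psi_\infty$ are sections over the discs and $\xi\in E_1\oplus\dots\oplus E_k$. The factors depend holomorphically on parameters. This proves (ii) and (iii).
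\proofend

\section{Severi varieties with prescribed jets}

Until Theorem \ref{thm:jet} we fix $k\ge2$ and put
$$a=2k,\qquad h(z)=1+z^{2a-2}.$$
Let $(u,v)$ be affine coordinates on $Y=\PP^1\times\PP^1$. For a meromorphic function $\tau$ of $z$, define
\begin{equation}\label{Phi}
\Phi_\tau(z,w)=\big(z\tau(z)e^{s},\ z^a\big)\in Y,\qquad s=-\frac{h(z)w}{az^a}.
\end{equation}
In the coordinates $(z_1,w_1)$ and $(1/u,1/v)$, this map has the same form with $1/\tau$ in place of $\tau$. So any calculation at $z=0$ applies also at $z=\infty$.

\subsection{A family of neighborhoods}
Let $\tau_0=1+O(z^a)$ be a holomorphic germ at $0$. Put $\rho=z\tau_0$ and $\kappa=\rho/(z\rho')=1+O(z^a)$. The map
$$\chi(z,w)=\big(\rho(z),\ z^a+y\big),\qquad y=\kappa(z)h(z)w,$$
is a chart of $Y$ at the origin. Over a small punctured disc, the map $\phi=\Phi_{\tau_0}^{-1}\circ\chi$ is given by
$$\phi(z,w)=\Big(\zeta,\ \frac{a\zeta^a}{h(\zeta)}\log\frac{\rho(\zeta)}{\rho(z)}\Big),\qquad \zeta=z\,(1+y/z^a)^{1/a}.$$
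Its second component is $w+O(w^2)$, so $\phi$ is a section of $\GG_1$. A germ $\tau_\infty=1+O(z^{-a})$ gives a similar map near $\infty$. We use these two maps to glue the charts at $0$ and $\infty$ to a neighborhood of $\C^*$ in $X$. The result is a framed germ $U(\tau_0,\tau_\infty)$.

\begin{lemma}\label{lem:variation}
Let $l\ge2$, and let $\delta_0,\delta_\infty$ be holomorphic germs vanishing to order at least $a(l-1)$ at $0$ and $\infty$ respectively. Then $U(\tau_0e^{\delta_0},\tau_\infty e^{\delta_\infty})$ and $U(\tau_0,\tau_\infty)$ have the same class in $\MM_{l-1}$. Their classes in $\MM_l$ differ by $\Lambda_l(\delta_0,\delta_\infty)\in H^1(\g_l)$, where $\Lambda_l$ is a linear map independent of $\tau_0,\tau_\infty$. If $l\le k$, then $\Lambda_l$ is surjective.
\end{lemma}

\noindent Proof.
Write $\delta_0=\sum b_jz^j$. Let $\Phi_t,\chi_t,\phi_t$ be the maps attached to $\tau_0e^{t\delta_0}$, for $0\le t\le1$. Define a vector field $\xi_t$ over the punctured disc by $\dot\phi_t=d\phi_t(\xi_t)$. It involves only positive weights. Differentiating $\Phi_t\circ\phi_t=\chi_t$ gives
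$$d\chi_t(\xi_t)=\dot\chi_t-\delta_0(\zeta)\,u\partial_u .$$
Call a field {\em regular} if it extends holomorphically across $z=0$. The contribution of $\dot\chi_t$ is regular. In the coordinates $(z,y)$ we have
$$u\partial_u=\kappa\,(z\partial_z-az^a\partial_y),\qquad \zeta^j=\sum_{i\ge0}\binom{j/a}{i}z^{j-ai}y^i .$$
Since $y$ is linear in $w$, weights can be computed in these coordinates. For $i\ge0$, the part of weight $i$ of $\zeta^ju\partial_u$ is
\begin{equation}\label{weight}
\kappa\binom{j/a}{i}z^{j-ai}y^i\Big(z\partial_z+\frac{ai-j}{i+1}\,y\partial_y\Big).
\end{equation}
This is regular if $j\ge ai$. Hence the parts of $\xi_t$ of weight less than $l$ are regular.

In weight $l$, only the exponents $j=al-r$ with $1\le r\le a-1$ matter; for $r=a$ the binomial coefficient vanishes. As $\kappa$ and $h$ are $1+O(z^a)$, replacing $\kappa$ by $1$ and $y$ by $w$ changes \eqref{weight} by a regular field. So, modulo regular fields, the part of $\xi_t$ of weight $l$ is
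\begin{equation}\label{eta}
\eta=-\sum_{r=1}^{a-1}b_{al-r}\binom{l-r/a}{l}\,z^{-r}w^l\Big(z\partial_z+\frac r{l+1}\,w\partial_w\Big).
\end{equation}
This is independent of $t$ and $\tau_0$. The binomial coefficients are non-zero because $r/a$ is not an integer.

Thus $\xi_t=\xi_t'+\xi_t''$, where $\xi'_t$ is regular with positive weights, and $\xi''_t-\eta$ has weights greater than $l$. The flow $\psi_t$ of $-\xi_t'$ is a section of $\GG_1$ over the whole disc, so it is just a change of chart. We have
$$\frac d{dt}(\phi_t\psi_t)=d(\phi_t\psi_t)(\psi_t^*\xi_t''),$$
and $\psi_t^*\xi_t''-\eta$ again has weights greater than $l$. Therefore $\phi_1\psi_1\equiv\phi_0\exp\eta$ modulo $\GG_{l+1}$. Together with the same calculation at $\infty$, this proves everything except surjectivity.

The fields which appear at $\infty$ are, for $1\le r'\le a-1$ and $r=2l-r'$,
$$z_1^{-r'}w_1^l\Big(z_1\partial_{z_1}+\frac{r'}{l+1}w_1\partial_{w_1}\Big)=\pm\,z^{-r}w^l\Big(z\partial_z+\frac{r+2}{l+1}\,w\partial_w\Big).$$
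If $l\le k$, then $2l-1\le a-1$. So for each $r$ with $1\le r\le2l-1$, the image of $\Lambda_l$ contains the class of this field and that of the $r$-th field in \eqref{eta}. These two fields span the same plane as $z^{1-r}w^l\partial_z$ and $z^{-r}w^{l+1}\partial_w$. Lemma \ref{lem:moduli} (i) finishes the proof.
\proofend

\begin{prop}\label{prop:germs}
Every element of $\MM_k$ is the class of some $U(\tau_0,\tau_\infty)$. This class depends only on $\tau_0$ modulo $z^{ak}$ and $\tau_\infty$ modulo $z^{-ak}$.
\end{prop}

\noindent Proof.
The set $\MM_1$ is a point. Starting from $\tau_0=\tau_\infty=1$, we correct the class in $\MM_l$ for $l=2,\dots,k$ in turn, using Lemmas \ref{lem:moduli} (ii) and \ref{lem:variation}. The second claim is the case $l=k+1$ of Lemma \ref{lem:variation}.
\proofend

\subsection{Construction of the nodal curves}
Next we replace the two germs by a single rational function.

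\begin{prop}\label{prop:curve}
Put $b=4k^2+5$. Every element of $\MM_k$ equals $c_k(U_f)$ for a framed normalization $f$ of a curve $C\subset S$ of the following kind. The surface $S$ is the blow-up of $Y$ at $2a+2b-4$ distinct non-singular points of a nodal rational curve of bidegree $(a,b)$, and $C$ is the strict transform of that curve.
\end{prop}

\noindent Proof.
Take $\tau_0,\tau_\infty$ from Proposition \ref{prop:germs}, and put $L=ak$ and $n=2L+4=b-1$. Let $V$ be the vector space of pairs $(P,R)$ of polynomials of degree at most $n$ such that
$$P-\tau_0R=O(z^L)\ \text{ at }0,\qquad P-\tau_\infty R=O(z^{n-L})\ \text{ at }\infty .$$
Here $R$ is arbitrary, and the conditions fix the lowest $L$ and the highest $L$ coefficients of $P$. The space $V$ contains $(z^Lp,z^Lp')$ for all polynomials $p,p'$ of degree at most $4$. So within $V$ we can prescribe the 1-jets of $P$ and $R$ at any two points of $\C^*$, or their values at any three. Put $\tau=P/R$ and $f_0(z)=(z\tau(z),z^a)$. We claim that a general element of $V$ has the following properties.
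\begin{itemize}
\item[(a)] $P$ and $R$ have degree $n$ and do not vanish at $0$, and the zeros of $PRh$ are simple.
\item[(b)] $f_0$ is an immersion whose image is nodal, and no node is the image of a zero of $PRh$.
\end{itemize}
A double zero of $PR$ at a given point of $\C^*$ is a condition of codimension two, and the point moves in one dimension. A zero of $PR$ at one of the finitely many roots of $h$ is a condition of codimension one. This gives (a).

The map $f_0$ is an immersion because $z^a$ is unramified on $\C^*$ and $z\tau$ is unramified at $0$ and $\infty$. Distinct points with the same image lie in $\C^*$ and differ by an $a$-th root of unity. For a given $z\in\C^*$, each of the following has codimension two: three branches through $f_0(z)$; two tangent branches there; two branches there with $u=0$ or $u=\infty$. A double point at the image of a root of $h$ has codimension one. This gives (b).

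Fix such a pair. The image of $f_0$ has bidegree $(a,b)$. Let $S$ be the blow-up of $Y$ at the images of the $2n+2a-2=2a+2b-4$ zeros of $PRh$, and let $f$ be the lift of $f_0$. We check that $\Phi_\tau$ lifts to a local biholomorphism into $S$ at $(z_0,0)$, for each $z_0\in\C^*$. Put $(u_0,v_0)=f_0(z_0)$, and note that $v=z^a$ is a local coordinate at $z_0$.

If $z_0$ is not a zero of $PRh$, the claim is clear from \eqref{Phi}. If $P(z_0)=0$, then $u/(v-v_0)$ and $v$ are coordinates on $S$. The first pulls back to $e^s$ times a non-vanishing function of $z$, and $\partial_ws\ne0$. If $R(z_0)=0$, the same argument applies to $1/u$. If $h(z_0)=0$, the coordinate $(u-u_0)/(v-v_0)$ pulls back to
$$\frac{z\tau(z)-z_0\tau(z_0)}{z^a-z_0^a}+z\tau(z)\,\frac{e^s-1}{z^a-z_0^a}.$$
Since $z_0$ is a simple zero of $h$, this is holomorphic, and its $w$-derivative at $(z_0,0)$ is non-zero.

So $\Phi_\tau$ and the charts at $0$ and $\infty$ define a local biholomorphism $U(\tau,\tau)\to S$ extending $f$. Hence $U_f=U(\tau,\tau)$. By (a), $\tau$ agrees with $\tau_0$ modulo $z^L$ and with $\tau_\infty$ modulo $z^{-L}$. By Proposition \ref{prop:germs}, $U_f$ has the required class.
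\proofend

This gives the first of our main results.

\begin{thm}\label{thm:jet}
Let $x$ be a point of an Einstein-Weyl 3-fold $M$, and let $k\ge0$. Put $a=2(k+2)$ and $b=4(k+2)^2+5$. Then there are $2a+2b-4$ distinct points of $\PP^1\times\PP^1$ such that the Severi variety of nodal rational curves of bidegree $(a,b)$ through them has, at one of its points, the same $k$-jet as $(M,x)$. Its index is at most $8(k+2)^3$.
\end{thm}

\noindent Proof.
Frame the germ $U$ corresponding to $(M,x)$, and apply Proposition \ref{prop:curve}, with $k+2$ in place of $k$, to $c_{k+2}(U)$. The resulting curve $C$ has $(a-1)(b-1)$ nodes, and
$$C^2=2ab-(2a+2b-4)=2(a-1)(b-1)+2.$$
So it lies on a Severi variety of index $(a-1)(b-1)+1\le8(k+2)^3$. The $k$-jets agree by Lemma \ref{lem:jets} (i).
\proofend

\begin{rmk}{\em
Consequently the conclusion of Proposition \ref{prop:HN} cannot be strengthened by any local differential identity. A condition on a finite jet which holds on all Severi varieties holds on all Einstein-Weyl 3-folds.}
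\end{rmk}

\section{The growth of the index}

\begin{definition}{\em
Let $\mu(k)$ be the least integer such that every $k$-jet of an Einstein-Weyl 3-fold occurs on a Severi variety of index at most $\mu(k)$, the projective surface being arbitrary.}
\end{definition}

The lower bound for $\mu(k)$ rests on the following proposition.

\begin{prop}\label{prop:lower}
Let $k\ge6$. Suppose that the classes $c_k(U_f)$, taken over all points of all Severi varieties of index $m$ and all framings, do not form a null set in $\MM_k$. Then there are integers $n\ge k(k-1)-3$ and $a\ge(k-1)/2$ with
\begin{equation}\label{ineq}
2m\ge(n-1)(a-1)-2a^2,\qquad 22m\ge a(n-23).
\end{equation}
\end{prop}

\noindent Proof.
{\em Step 1: reduction to plane curves.}
All the surfaces involved are rational. Blowing up general points away from the curve does not change $U_f$, so we may assume that they are iterated blow-ups of $\PP^2$. The $n$-fold iterated blow-ups form a family $S_t$ over a connected manifold $T_n$ of dimension $2n$.

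Let $H_n$ be the space of triples consisting of $t\in T_n$, an immersion $f:\PP^1\to S_t$ whose image $C$ satisfies $K\cdot C=-4$ and $C^2=2m$, and an isomorphism $N\simeq\OO(2)$. The bundle $f^*TS_t$ is an extension of $\OO(2)$ by $\OO(2)$, so it has $h^0=6$ and $h^1=0$. Hence $H_n$ is a manifold of dimension $2n+7$ with countably many components, and $H_n\to T_n$ is a submersion. The map $c_k:H_n\to\MM_k$ is holomorphic. By Sard's theorem it is a submersion at some point of some $H_n$.

Among all such points choose one for which the degree $d$ of the plane image of $C$ is least, and subject to this $n$ is least. Comparing dimensions gives $2n+7\ge2k(k-1)$, which is the bound on $n$. After a small move, $S_t$ is the blow-up of distinct points $p_1,\dots,p_n$, no three of them collinear. Order them so that the multiplicities of the plane curve satisfy $m_1\ge\dots\ge m_n$.

If $m_n=0$, then $c_k$ factors locally through $H_{n-1}$, contrary to our choice. If $d<m_1+m_2+m_3$, apply the quadratic transformation at $p_1,p_2,p_3$. It is defined for all nearby configurations, leaves the blown-up surfaces unchanged, and lowers $d$. This is again contrary to our choice. Hence
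\begin{equation}\label{standard}
m_n\ge1,\quad d\ge m_1+m_2+m_3,\quad \sum m_i=3d-4,\quad 2m=d^2-\sum m_i^2 .
\end{equation}
Put $a=d-m_1$. This is the degree on $C$ of the projection $\pi:S_t\to\PP^1$ from $p_1$, which varies holomorphically with $t$.

{\em Step 2: the bound on $a$.}
Let $U=U_f$, and let $\mathscr L$ be the restriction of $\pi^*T\PP^1$ to $U_k$. Cover $\PP^1$ by two discs meeting in an annulus $A$ which contains no critical point of $\pi\circ f$. Any section $\theta$ of $\mathscr I\mathscr L$ over $A$ can be written as $d\pi(\xi)$ with $\xi=\sum_{j=1}^k\alpha_j(z)w^j\partial_z$.

Reglue $U$ along $A$ by $\exp(\epsilon\xi)$. This defines a germ of a curve in $\MM_k$, which lifts to $H_n$ because $c_k$ is a submersion. By Lemma \ref{lem:moduli} (iii), the map $\pi|_{U_k}$ therefore extends to the reglued $k$-th neighborhoods, holomorphically in $\epsilon$. Differentiating at $\epsilon=0$ shows that $\theta$ is a coboundary for $\mathscr L$.

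So the map $H^1(\mathscr I\mathscr L)\to H^1(\mathscr L)$ is zero. It is also surjective, since $\mathscr L/\mathscr I\mathscr L=\OO(2a)$. Thus $H^1(\mathscr L)=0$, and
$$0\le\chi(\mathscr L)=\sum_{j=0}^k(2a-2j+1)=(k+1)(2a+1-k).$$
This gives $a\ge(k-1)/2$.

{\em Step 3: the inequalities.}
By \eqref{standard} we have $1\le m_i\le a-1$ for $i\ge2$, and
$$2m=\sum_{i\ge2}m_i(a-m_i)-2a^2+4a .$$
This proves the first inequality in \eqref{ineq}.

For the second, put $\alpha=d-m_1-m_2-m_3$, $\beta=m_1-m_2$, $\gamma=m_2-m_3$ and $e=\alpha+\beta+\gamma$. These are non-negative, and \eqref{standard} gives
\begin{align*}
a&=\alpha+\gamma+2m_3\le e+2m_3,\\
\sum_{i\ge3}m_i&=3\alpha+2\beta+4\gamma+7m_3-4<4e+7m_3,\\
2m&=\alpha d+\beta a+\gamma(2d-m_1-m_2)+4m_3+\sum_{i\ge3}m_i(m_3-m_i)\\
&\ge ae+\sum_{i\ge3}m_i(m_3-m_i).
\end{align*}
If $m_3\le e$, then $n-2<11e$, so $22m\ge a(n-2)$. If $m_3>e$, then $a<3m_3$ and $\sum_{i\ge3}m_i<11m_3$. In this case at most $21$ of the $m_i$ with $i\ge3$ exceed $m_3/2$, and each of the others contributes at least $m_3/2>a/6$ to the last sum. So $12m\ge a(n-23)$.
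\proofend

\begin{thm}\label{thm:index}
As $k\to\infty$, we have $\ \frac14k^3-O(k^2)\le\mu(k)\le8(k+2)^3$.
\end{thm}

\noindent Proof.
The upper bound is part of Theorem \ref{thm:jet}. Every class in $\MM_{k-1}$ comes from an Einstein-Weyl germ. By Lemma \ref{lem:jets} (ii), it therefore comes from a Severi variety of index at most $\mu(k)$. So Proposition \ref{prop:lower} applies, with $k-1$ in place of $k$, to some $m\le\mu(k)$. It gives $n\ge k^2-O(k)$ and $a\ge k/2-1$. Since $m=O(k^3)$, the second inequality in \eqref{ineq} shows that $a=O(k)$. The first then gives $2m\ge k^3/2-O(k^2)$.
\proofend

\section{Approximation on a fixed neighborhood}

Theorem \ref{thm:jet} gives no control of the approximating structures away from one point. In this section we obtain such control by replacing the transition maps of $U$ by birational maps.

\subsection{Dependence on the gluing maps}
Put $K_0=\{1/4\le|z|\le3/4,\ |w|\le1\}\subset X$, and define $K_\infty$ by the same inequalities in $(z_1,w_1)$. Let $\phi=(\phi_0,\phi_\infty)$ be a pair of holomorphic maps close to the identity on $K_0$ and $K_\infty$. Cut a neighborhood of the zero section of $X$ along $|z|=1/2$ and $|z|=2$, and reglue the two caps to the middle piece by $\phi_0$ and $\phi_\infty$. Call the resulting surface $U_\phi$. The next lemma is a form of Kodaira's stability theorem.

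\begin{lemma}\label{lem:stable}
There is a ball $B\subset\C^3$ such that, for all $\phi$ sufficiently close to the identity, an open set of minitwistor lines in $U_\phi$ is parametrized by $B$. The Einstein-Weyl structure on $B$ depends continuously on $\phi$ with respect to uniform convergence. If $\phi$ fixes the zero section pointwise, then $0\in B$ corresponds to that section.
\end{lemma}

\noindent Proof.
Consider triples $(f_0,f_*,f_\infty)$ of maps from $\{|z|\le1/2\}$, $\{1/2\le|z|\le2\}$ and $\{|z|\ge2\}$ to $X$, close to the zero section. We require that they be given, in the standard coordinates, by absolutely convergent Laurent series. Such a triple defines a holomorphic map $\PP^1\to U_\phi$ if
$$f_*=\phi_0\circ f_0\ \text{ on }|z|=1/2,\qquad f_*=\phi_\infty\circ f_\infty\ \text{ on }|z|=2 .$$
This is a holomorphic equation in Banach spaces, with $\phi$ as a parameter. At the identity and the zero section, its linearization is the \v Cech differential of $TX|_{\PP^1}=\OO(2)^{\oplus2}$. By Laurent expansion it is surjective, with 6-dimensional kernel.

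The coefficients of $z^{-1},1,z$ in the two functions $\log\big((z\circ f_*)/z\big)$ and $(w/z)\circ f_*$ give coordinates on this kernel. Set the first three equal to zero and the last three equal to $x\in\C^3$. By the implicit function theorem there is a unique nearby solution, holomorphic in $(\phi,x)$. When $\phi$ is the identity, the solutions are the sections of $\OO(2)$. So for $\phi$ near the identity and $x$ in a small fixed ball, they are minitwistor lines and the Kodaira-Spencer map is bijective. Continuity of the Einstein-Weyl structure follows from \eqref{recover} and Cauchy's estimates, after shrinking the ball once. The last claim follows from uniqueness.
\proofend

\subsection{Approximation by birational maps}
The proof of the following lemma follows the scheme of \cite{AL,FR}.

\begin{lemma}\label{lem:AL}
Let $K\Subset K'\Subset K''$ be products of a closed annulus centered at $0$ and a closed disc centered at $0$, contained in $\C^*\times\C$. Any holomorphic map $\phi$ sufficiently close to the identity on $K''$ is a uniform limit on $K$ of birational maps of $\C^2$ which are holomorphic near $K$.
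\end{lemma}

\noindent Proof.
Consider families $\psi_t$ of birational maps with $\psi_0={\rm id}$ which are holomorphic in $(t,z,w)$ near $\{0\}\times K'$. Let $\mathscr V$ be the set of their velocity fields at $t=0$. It is a vector space, since we can compose and reparametrize families. Let $\ol{\mathscr V}$ be its uniform closure on $K'$. If $\xi,\eta\in\mathscr V$ and $\xi$ is the velocity of $\psi_t$, then conjugation shows that $\psi_t^*\eta\in\mathscr V$ for small $t$. Hence $[\xi,\eta]\in\ol{\mathscr V}$.

For $i\in\mathbb Z$ and $j\ge0$, the maps
$$(z,w+tz^i),\quad(z,w+tz^iw),\quad(z+tw^j,w),\quad(z+tzw^j,w)$$
are birational. So $\mathscr V$ contains $z^i\partial_w$, $z^iw\partial_w$, $w^j\partial_z$ and $zw^j\partial_z$. We have
$$[z^i\partial_w,\,w^{j+1}\partial_z]-[z^iw\partial_w,\,w^j\partial_z]=z^iw^j\partial_z .$$
Modulo fields of this last form, we also have
$$[z^{i+1}\partial_w,\,w^j\partial_z]\equiv-(i+1)z^iw^j\partial_w,\qquad[z^i\partial_w,\,zw^j\partial_z]\equiv-iz^iw^j\partial_w .$$
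So $\ol{\mathscr V}$ contains all fields with Laurent monomial coefficients. It therefore contains every field holomorphic near $K'$.

Put $\phi_t={\rm id}+t(\phi-{\rm id})$ for $0\le t\le1$. As $\phi$ is close to the identity, $\xi_t=\dot\phi_t\circ\phi_t^{-1}$ is holomorphic near $K'$, and $\phi_t(K)$ stays in a compact part of the interior of $K'$. Given $\epsilon>0$, choose a step function $t\mapsto\eta_t\in\mathscr V$ with $|\eta_t-\xi_t|<\epsilon$ on $K'$, and a birational family for each of its finitely many values.

Write $\phi$ as the composition of the maps $\phi_{(i+1)/n}\circ\phi_{i/n}^{-1}$, $0\le i<n$. These have Lipschitz constants $1+O(1/n)$, independently of $\epsilon$. Replace the $i$-th one by the time $1/n$ member of the family chosen for $\eta_{i/n}$. Each replacement makes an error of at most $\epsilon/n+O_\epsilon(n^{-2})$. For small $\epsilon$ and large $n$, the partial compositions therefore keep $K$ inside $K'$, and the total error on $K$ is $O(\epsilon)+O_\epsilon(1/n)$.
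\proofend

We can now prove the second main result.

\begin{thm}\label{thm:approx}
Every point of an Einstein-Weyl 3-fold has a neighborhood $B$ on which the given structure is the uniform limit of a sequence of Einstein-Weyl structures, each of which is locally isomorphic to a Severi variety on a dense open subset of $B$.
\end{thm}

\noindent Proof.
Frame the corresponding germ $U$, and put $\phi_0=\chi_z^{-1}\chi_1$ and $\phi_\infty=\chi_z^{-1}\chi_{z^2}$. These are sections of $\GG_1$ over $\C^*$. Rescaling the framing conjugates them by $w\mapsto\lambda w$. As $\lambda\to0$, the conjugates tend to the identity uniformly on any compact subset of $\C^*\times\C$. So we may assume that Lemma \ref{lem:stable} applies to $\phi$, and that Lemma \ref{lem:AL} applies to $\phi_0$ on $K_0$ and to $\phi_\infty$ on $K_\infty$. The ball $B$ is then a neighborhood of the given point.

Choose pairs $\phi^\nu$ of birational maps converging to $\phi$. By Lemma \ref{lem:stable}, the structures on $B$ defined by $U_{\phi^\nu}$ converge to the given one. The coordinates on any one of the three pieces of $U_{\phi^\nu}$ are rational functions of those on the others. So they extend to meromorphic functions on $U_{\phi^\nu}$, and Proposition \ref{prop:criterion} applies.
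\proofend

\begin{cor}\label{cor:main}
For a Weyl structure on a complex 3-fold, the following are equivalent.
(i) It is Einstein-Weyl.
(ii) For every $k$, its $k$-jet at every point occurs on a Severi variety.
(iii) Near every point it is a uniform limit of Weyl structures which are locally isomorphic to Severi varieties on dense open subsets.
\end{cor}

\noindent Proof.
Theorems \ref{thm:jet} and \ref{thm:approx} show that (i) implies (ii) and (iii). The Einstein-Weyl equation is a closed condition on the 1-jet of $([g],\nabla)$. So the converses follow from Proposition \ref{prop:HN} and Cauchy's estimates.
\proofend

\begin{rmk}{\em
Approximation cannot be replaced by isomorphism. Each $U_f$ has non-constant meromorphic functions, whereas by \cite[Theorem A]{FL2} there are germs along a minitwistor line which have none.}
\end{rmk}

\section{Real structure}

For $\varepsilon=\pm1$, consider the anti-holomorphic involution
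$$\sigma(z,w)=\big(\varepsilon/\bar z,\ -\bar w/\bar z^2\big)$$
of $X$. On its invariant sections, the discriminant is definite if $\varepsilon=-1$ and indefinite if $\varepsilon=1$. The complexification of a real-analytic Einstein-Weyl germ corresponds to a germ $U$ with a real structure. This induces $\sigma$ in a suitable framing, with $\varepsilon=-1$ in the definite case and $\varepsilon=1$ in the Lorentzian case. Conversely, since the Hitchin correspondence is natural, such a real structure on $U$ gives a real Einstein-Weyl structure on the space of nearby real lines. In particular a Severi variety on a real surface has a {\em real slice} of this kind near each real curve.

\begin{thm}\label{thm:real}
Theorems \ref{thm:jet} and \ref{thm:approx} hold for real-analytic Einstein-Weyl 3-manifolds of definite or Lorentzian signature, with the Severi varieties replaced by real slices of Severi varieties.
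\end{thm}

\noindent Proof.
First we treat Theorem \ref{thm:jet}, using the notation of Section 3.1. Conjugation by $\sigma$ acts on $\MM_l$, and anti-linearly on $H^1(\g_l)$, compatibly with the action in Lemma \ref{lem:moduli} (ii). The class of a real germ is fixed. Put
$$\sigma_Y(u,v)=(\varepsilon/\bar u,\ 1/\bar v),\qquad\tau^\dagger(z)=1\big/\,\ol{\tau(\varepsilon/\bar z)} .$$
The function $s$ in \eqref{Phi} satisfies $s\circ\sigma=-\bar s$, and $a$ is even. Hence $\sigma_Y\circ\Phi_\tau\circ\sigma=\Phi_{\tau^\dagger}$. So the conjugate of $U(\tau_0,\tau_\infty)$ is $U(\tau_\infty^\dagger,\tau_0^\dagger)$, and $\Lambda_l$ commutes with the resulting conjugations.

Two fixed points in a fiber of $\MM_l\to\MM_{l-1}$ differ by a real element of $H^1(\g_l)$, because the action is free. By averaging, this element has a real preimage under $\Lambda_l$. Thus the induction in Proposition \ref{prop:germs} can be carried out with $\tau_\infty=\tau_0^\dagger$ throughout.

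Put $P^*(z)=z^n\,\ol{P(\varepsilon/\bar z)}$. Since $n$ is even, $(P,R)\mapsto(R^*,P^*)$ is an anti-linear involution of the space $V$ in Proposition \ref{prop:curve}. Its fixed points are Zariski dense, so one of them satisfies (a) and (b). For this pair $\tau^\dagger=\tau$, and the set of blown-up points is $\sigma_Y$-invariant. So $S$ and $C$ are real. The isomorphism between $U$ and $U_f$ modulo $\GG_{k+1}$ is unique by Lemma \ref{lem:moduli} (iii), hence real. The isomorphism of jets in Lemma \ref{lem:jets} (i) is then real as well.

For Theorem \ref{thm:approx}, choose the map $F$ in \eqref{charts} to commute with the real structures. Then $\phi_\infty=\sigma\phi_0\sigma$. We approximate $\phi_0$ by birational maps $\phi_0^\nu$, and put $\phi^\nu_\infty=\sigma\phi^\nu_0\sigma$. The normalization used in Lemma \ref{lem:stable} is $\sigma$-invariant, so all the surfaces $U_{\phi^\nu}$ induce the same real structure on $B$. In Proposition \ref{prop:criterion} we take a set of meromorphic functions closed under conjugation. The minimal resolution $S$ then inherits a real structure. Finally, the two nowhere dense complex analytic sets removed in that proof meet the real slice in nowhere dense sets.
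\proofend

\begin{rmk}{\em
In the definite case, the surfaces used above for Theorem \ref{thm:jet} have no real points, so the nodes occur in conjugate pairs. This differs from the setting of \cite[Section 4]{HN}, where every node is real. Only the involution on the normalization matters for the existence and the signature of the real slice.}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AL} E.\,Anders\'en and L.\,Lempert, {\em On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. {\bf 110} (1992), 371--388.

\bibitem{A} A.\,Andreotti, {\em Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math. France {\bf 91} (1963), 1--38.

\bibitem{DGM} M.\,Dunajski, S.\,Gindikin and L.\,J.\,Mason, {\em Solitons and admissible families of rational curves in twistor spaces}, arXiv:math-ph/0403021.

\bibitem{FL1} M.\,Falla Luza and F.\,Loray, {\em Projective structures, neighborhoods of rational curves and Painlev\'e equations}, arXiv:1707.07868.

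\bibitem{FL2} M.\,Falla Luza and F.\,Loray, {\em Neighborhoods of rational curves without functions}, arXiv:2003.14212.

\bibitem{FR} F.\,Forstneri\v c and J.-P.\,Rosay, {\em Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. {\bf 112} (1993), 323--349.

\bibitem{Hi82} N.\,J.\,Hitchin, {\em Complex manifolds and Einstein's equations}, Lecture Notes in Math. {\bf 970}, Springer (1982), 73--99.

\bibitem{Hi24} N.\,J.\,Hitchin, {\em ALE spaces and nodal curves}, arXiv:2402.04021.

\bibitem{Ho22} N.\,Honda, {\em Segre quartic surfaces and minitwistor spaces}, New York J. Math. {\bf 28} (2022), 672--704.

\bibitem{Ho26} N.\,Honda, {\em Gravitational instantons and hyperbolic space}, arXiv:2609.32243.

\bibitem{HN} N.\,Honda and F.\,Nakata, {\em Minitwistor spaces, Severi varieties, and Einstein-Weyl structure}, Ann. Global Anal. Geom. {\bf 39} (2011), 293--323.

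\bibitem{HK} J.\,C.\,Hurtubise and N.\,Kamran, {\em Projective connections, double fibrations, and formal neighborhoods of lines}, Math. Ann. {\bf 292} (1992), 383--409.

\bibitem{M} M.\,B.\,Mishustin, {\em Neighborhoods of the Riemann sphere in complex surfaces}, Funct. Anal. Appl. {\bf 27} (1993), 176--185.

\end{thebibliography}

\end{document}
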